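\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}

\title{A sharp spectral bound for $kK_3$-free graphs of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das and Yamini proved that a $kK_3$-free graph with $m$ edges satisfies
\[
\lambda(G)\le (k-1)+\sqrt{m-k(k-1)}
\]
once $m$ exceeds an unspecified function of $k$. We remove the size
hypothesis by proving a sharp inequality between $\lambda(G)$ and $m$ that
covers every $k\ge2$ and the whole nontrivial range of $m$. It involves a
second extremal family, in which all triangles lie on $3k-1$ vertices. We
also show that, for all but finitely many pairs $(k,m)$ in this range, every
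extremal graph is one of $k$ explicit graphs. Consequently, the theorem of
Das and Yamini and its refinement by Gao, Li and Yu hold for all $k\ge2$ and
$m\ge c^*k^2$, where $c^*=5.01004\ldots$, and this constant is best possible.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $e(G)$ for the size of $G$, $A(G)$ for
its adjacency matrix and $\lambda(G)$ for its spectral radius. The join of
$G$ and $H$ is $G\vee H$, and $G$ is \emph{$kK_3$-free} if it has no $k$
vertex-disjoint triangles. For $X\subseteq V(G)$, let $e(X)$ and $\bar e(X)$
count the adjacent and the nonadjacent pairs in $X$, and let $e(X,Y)$ count
the edges from $X$ to a disjoint set $Y$. Put $N_X(v)=N(v)\cap X$ and
$d_X(v)=|N_X(v)|$. For a vector $x$, put $x(X)=\sum_{v\in X}x_v$. A
$kK_3$-free graph without isolated vertices is \emph{extremal} if its
spectral radius is largest among $kK_3$-free graphs of the same size.

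\subsection{Tur\'an problems for disjoint triangles}

Corr\'adi and Hajnal \cite{CH} found the minimum degree that forces a
triangle factor. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP}
determined the maximum size of a $kK_3$-free graph of given large order, for
all $k$ simultaneously; four constructions are optimal in different ranges.
For fixed $k$ and large order, the maximum spectral radius was found by Ni,
Wang and Kang \cite{NWK}.

\subsection{The fixed-size problem}

Nosal \cite{Nosal} proved that $\lambda(G)\le\sqrt m$ for triangle-free
graphs with $m$ edges. Das and Yamini \cite{DY} showed that a $kK_3$-free
graph with $m\ge M_0(k)$ edges satisfies
\begin{equation}\label{eq:DY}
\lambda(G)\le(k-1)+\sqrt{m-k(k-1)},
\end{equation}
with equality exactly for $K_{2k-1}\vee qK_1$, up to isolated vertices. The
case $k=2$, $m\ge18$ is due to Wang, Jia and Ni (see \cite{DY}). Gao, Li and
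Yu \cite{GLY} then found the extremal graph when $2k-1$ does not divide $m$.
In \cite{DY} and \cite{GLY}, $k$ is fixed and $m$ is sufficiently large, with
no explicit threshold.

At the other end, Rowlinson \cite{Row} showed that among all $m$-edge graphs
the spectral radius is maximized by a clique with at most one further vertex.
For $m\le\binom{3k-1}2$ this graph has fewer than $3k$ vertices, so it also
solves our problem. We study the entire remaining range $m>\binom{3k-1}2$.

\subsection{Main results}

Throughout the paper,
\[
r=k-1,\qquad s=2k-1,\qquad n=3k-1 .
\]
Let $P$ be a set of vertices of a graph $H$. An \emph{extension} of $(H,P)$
is obtained by adding pairwise nonadjacent vertices with nonempty
neighborhoods contained in $P$. An added vertex is \emph{full} if its
neighborhood is $P$, and \emph{partial} otherwise. For $m>\binom n2$ we
define the following $m$-edge extensions with at most one partial vertex:
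\begin{itemize}
\item $S_m$, where $H=K_s$ and $P=V(H)$;
\item $F_{y,m}$ for $1\le y\le r$, where $H=K_{n-y}\vee yK_1$ and $P$ is the
independent part.
\end{itemize}
These graphs are $kK_3$-free: each triangle of $S_m$ has at least two
vertices in $K_s$, and each triangle of $F_{y,m}$ lies in $H$. The graphs
$F_{y,m}$ are fixed-size versions of the fourth construction in \cite{ABHP}.

Put $f(\lambda)=(\lambda-r)^2+rk$. For $\lambda=n-1+\eps$ with $\eps>0$, put
\begin{equation}\label{eq:g}
g_y(\lambda)=\lambda^2-\binom{n-y}2\frac{y-\eps}{y+\eps}
=\binom n2-\binom y2+(y-1)\lambda+\frac{\eps\lambda(\lambda+1)}{y+\eps}.
\end{equation}
All these functions are strictly increasing for $\lambda>n-1$, and in this
range \eqref{eq:DY} says that $m\ge f(\lambda(G))$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $G$ be a $kK_3$-free graph with $m$ edges and
$\lambda=\lambda(G)>3k-2$. Then
\[
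m\ \ge\ \min\{f(\lambda),g_1(\lambda),\ldots,g_{k-1}(\lambda)\}.
\]
If equality holds, then up to isolated vertices $G$ is $S_m$ or some
$F_{y,m}$, with no partial vertex.
\end{theorem}

When they have no partial vertex and $\lambda>3k-2$, the graphs $S_m$ and
$F_{y,m}$ satisfy $m=f(\lambda)$ and $m=g_y(\lambda)$, respectively.
Moreover, for every $m>\binom n2$ an extremal graph misses equality by less
than $k/2$ (Lemma~\ref{lem:target}). The next theorem identifies the extremal
graphs.

\begin{theorem}\label{thm:exact}
Let $k\ge2$ and $m>\binom{3k-1}2$. If $k<500$, assume also that
$m\le5k^2-5k+1$ or $m>5k^2$. Then every extremal graph with $m$ edges is one
of $S_m,F_{1,m},\ldots,F_{k-1,m}$.
\end{theorem}

To locate the transition between the two families, put
\[
\psi(t)=\max_{0\le z\le1}\frac{(3-z)^2}2\cdot\frac{z-t}{z+t}\qquad(t>0).
\]
This function is continuous and nonincreasing. Let $t^*=0.002508\ldots$ be
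the unique solution of $\psi(t)=4+2t$, and let
$c^*=1+(2+t^*)^2=5.01004\ldots$.

\begin{theorem}\label{thm:threshold}
For all $k\ge2$ and $m\ge c^*k^2$, the unique extremal graph is $S_m$. In
particular, \eqref{eq:DY} holds in this range, with the same equality cases.
For every $c<c^*$ and all sufficiently large $k$, inequality \eqref{eq:DY}
fails for some $kK_3$-free graph with $m\ge ck^2$.
\end{theorem}

\subsection{Why a second family is necessary}

The clique $K_n$ has $\binom k2$ fewer edges than \eqref{eq:DY} would
require. Attaching pendant edges gives $F_{1,m}$, which violates
\eqref{eq:DY} up to $m\approx5k^2$. For large $k$ one can do better. Deleting
the edges inside a set of about $0.0855k$ clique vertices allows outside
vertices of linear degree, and this moves the threshold to about $c^*k^2$.

For $k=2$, we have $g_1(\lambda)>f(\lambda)$ whenever $\lambda\ge4.08$. Hence
Theorem~\ref{thm:main} gives \eqref{eq:DY} for all $m\ge12$, while $F_{1,11}$
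violates it.

\subsection{Proof strategy}

We borrow the defect identity at a maximum Perron coordinate and the
inductive exclusion of cones from \cite{DY}, together with the refinements
for positive defect in \cite{GLY}. We replace their bounded-core argument by
three steps.

First, we choose a triangle packing that minimizes a degree sum. Either the
extremal graph is $S_m$, or some $n$ vertices span fewer than $\binom k2$
nonadjacent pairs. Second, repeated use of the Corr\'adi--Hajnal theorem
confines the triangles to such a set, apart from those meeting a few
exceptional vertices. Third, another defect inequality, which is exact for
$F_{y,m}$ without a partial vertex, removes the exceptions and identifies the
graph.

Section~2 contains the tools, Section~3 carries out the reduction, and
Section~4 deduces the theorems.

\section{Preliminaries}

We use the following known results.

\begin{proposition}\label{prop:tools}
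Let $H$ be a graph and $\mu=\lambda(H)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Stanley \cite{Stanley}; Nosal \cite{Nosal})} We have
$\mu(\mu+1)\le2e(H)$. If $H$ is triangle-free, then $\mu^2\le e(H)$.
\item \textup{(Motzkin--Straus \cite{MS})} If $H$ is $K_{t+1}$-free and
$x\ge0$, then $\sum_{vw\in E(H)}x_vx_w\le\frac12(1-\frac1t)x(V(H))^2$.
\item \textup{(Corr\'adi--Hajnal \cite{CH})} If $H$ has $3t$ vertices and
minimum degree at least $2t$, then it has $t$ disjoint triangles.
\item \textup{(Edge shifting \cite{WXH})} Let $H$ be connected with Perron
vector $x$, and let $u,v,w$ be distinct. If $uv\in E(H)$, $uw\notin E(H)$ and
$x_w\ge x_v$, then $\lambda(H-uv+uw)>\mu$.
\end{enumerate}
\end{proposition}

The next lemma treats both target families at once. For $H=K_s$, part (i) is
essentially in \cite{GLY}, and the optimization in (iii) is also treated by
Ma, Shan and Chen \cite{MSC}. Our use of $2\times2$ minors follows an idea of
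Bhattacharya, Friedland and Peled \cite{BFP}.

\begin{lemma}[Target graphs]\label{lem:target}
Let $(G^*,\varphi)$ be $(S_m,f)$ or $(F_{y,m},g_y)$, with underlying pair
$(H,P)$. Put $p=|P|$, and write $m-e(H)=tp+\ell$ with $0\le\ell<p$. Let
$z>n-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z\ge\lambda(G^*)$, then $m\le\varphi(z)+\ell(p-\ell)/p$.
\item If $z=\lambda(G^*)$, then $m\ge\varphi(z)$, with equality exactly when
$\ell=0$.
\item If $z=\lambda(G)$ for an $m$-edge extension $G$ of $(H,P)$ with at
least two partial vertices, then $z<\lambda(G^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(\alpha,\zeta)=(z,z^2+z)$ for $S_m$ and
$(\alpha,\zeta)=\bigl(\frac{z(n-y)}{z-n+1+y},z^2\bigr)$ for $F_{y,m}$. In
both cases $\alpha\ge p$. For an $m$-edge extension $G$, let
$\chi_w\in\{0,1\}^P$ be the neighborhood vectors of the added vertices, and
put
\[
M=\alpha\mathbf1\mathbf1^\top+\sum_w\chi_w\chi_w^\top .
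\]
The block of $zI-A(G)$ outside $P$ is positive definite, and its Schur
complement is $(\zeta I-M)/z$. Also
$\operatorname{tr}M-\zeta=m-\varphi(z)$. Let $\sigma$ be the trace of $M$
minus its largest eigenvalue. Then
\begin{equation}\label{eq:schur}
z\ge\lambda(G)\iff m-\varphi(z)\le\sigma,
\end{equation}
and equality on one side is equivalent to equality on the other. Write
$M^*,\sigma^*$ for the data of $G^*$. The Rayleigh quotient at $\mathbf1$
gives $\sigma^*\le\ell\ell'/p$, where $\ell'=p-\ell$. Also $\sigma^*\ge0$,
with equality exactly when $M^*$ has rank one, that is, when $\ell=0$. This
proves (i) and (ii).

For (iii) it suffices to show that $\sigma>\sigma^*$. Let the partial
vertices of $G$ have degrees $d_w$, with sum $ip+\ell$, and put
$\Pi=\sum d_w(p-d_w)$. Let $e_2$ denote the sum of the principal $2\times2$
minors. The Cauchy--Binet formula gives
$e_2(M^*)=(\alpha+t)\ell\ell'$ and $e_2(M)\ge(\alpha+t-i)\Pi$. Hence
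\[
e_2(M)-e_2(M^*)\ge(\alpha+t-i)(\Pi-\ell\ell')-i\ell\ell',
\qquad\text{where }\alpha+t-i\ge p .
\]
If $i=0$, then $\Pi-\ell\ell'=\ell^2-\sum d_w^2\ge\ell>0$, so the difference
is at least $p\ell$. If $i\ge1$, we claim that $\Pi\ge(i+\ell)\ell'$. For
$i\ge\ell'$ this follows from $\Pi\ge ip$. For $i<\ell'$, concavity on
$[0,p-1]$ gives
\[
\Pi\ge i(p-1)+(i+\ell)(\ell'-i)\ge(i+\ell)\ell'.
\]
The difference is then at least $pi\ell'-i\ell\ell'\ge\ell'^2$. Since
$\sigma^*\le\min\{\ell,\ell'\}$, in either case it exceeds $(\sigma^*)^2/2$.
As $M$ is positive semidefinite and $M^*$ has rank at most two,
\[
\sigma\operatorname{tr}M-\tfrac12\sigma^2\ge e_2(M)
>e_2(M^*)+\tfrac12(\sigma^*)^2
=\sigma^*\operatorname{tr}M-\tfrac12(\sigma^*)^2 .
\]
The left side increases with $\sigma$ on $[0,\operatorname{tr}M]$, so
$\sigma>\sigma^*$.
\end{proof}

\section{The inductive reduction}

Fix $k\ge2$. If $k\ge3$, assume that Theorem~\ref{thm:main} holds for $k-1$.
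Let $G$ be extremal with $m>\binom n2$ edges. It is connected, since
otherwise the edges outside a component of largest spectral radius could be
reattached to that component as pendant edges. Put
\[
\lambda=\lambda(G),\quad \Lambda=\lambda+1,\quad \eps=\lambda-n+1,\quad
\delta=m-f(\lambda),\quad \delta_y=m-g_y(\lambda).
\]
Since $F_{1,m}$ is connected and properly contains $K_n$, we have $\eps>0$.
Lemma~\ref{lem:target}(i) gives
\begin{equation}\label{eq:budget}
\delta\le\frac{rk}s<\frac k2\le r,\qquad \delta_1\le0,\qquad
\delta_y\le\frac y4\quad(1\le y\le r),
\end{equation}
and $\delta\le0$ if $s\mid m$. This section proves the following statement.

\begin{proposition}\label{prop:main}
If $\delta<r\eps/2$, then $G$ is one of $S_m,F_{1,m},\ldots,F_{r,m}$.
\end{proposition}

Assume from now on that $\delta<r\eps/2$. Scale the Perron vector $x$ so that
its largest coordinate is $x_{u^*}=1$. Put $A=N(u^*)$ and
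$B=V(G)\setminus(A\cup\{u^*\})$. Then $x(A)=\lambda$, so $|A|\ge3r+2$. We
begin with the identity of \cite{DY}, allowing a variable degree threshold.

\begin{lemma}[Defect identity]\label{lem:defect}
Let $C\subseteq A$, $c=|C|$ and $D\in\mathbb Z$, and put
$\mathcal B=e(B)+\sum_{z\in B}d_A(z)(1-x_z)$. Then
\begin{align}
\delta={}&(2r-D)(\lambda-c)+\bar e(C)-\binom{c-2r}2+e(A\setminus C)
+\mathcal B\notag\\
&+\sum_{v\in C}(d_A(v)-D)(1-x_v)+\sum_{v\in A\setminus C}(D-d_A(v))x_v,
\label{eq:defect}
\end{align}
where $\binom t2=t(t-1)/2$ for all $t$. Suppose that $c\le3r+1$, that $C$
consists of $c$ vertices of largest degree in $G[A]$, and that at most $c$
vertices of $G[A]$ have degree greater than $2r-b$. Then
\begin{equation}\label{eq:top}
\delta\ge b(\lambda-c)+\bar e(C)-\binom{c-2r}2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda^2=|A|+\sum_{v\in A\cup B}d_A(v)x_v$ and
$m=|A|+e(A)+e(A,B)+e(B)$. Hence
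\begin{equation}\label{eq:local}
m-\lambda^2=e(A)-\sum_{v\in A}d_A(v)x_v+\mathcal B .
\end{equation}
Now \eqref{eq:defect} follows from $x(A)=\lambda$ and the identities
\[
\sum_{v\in C}d_A(v)-e(A)=e(C)-e(A\setminus C),\qquad
2rc-r(2r+1)=\binom c2-\binom{c-2r}2 .
\]
For \eqref{eq:top}, let $D\le2r-b$ be the $(c+1)$st largest degree in $G[A]$.
Then both sums in \eqref{eq:defect} are nonnegative, and $\lambda>c$.
\end{proof}

The inductive hypothesis is needed only in the next lemma.

\begin{lemma}[Cone exclusion]\label{lem:cone}
The graph $G-u^*$ contains $r$ disjoint triangles.
\end{lemma}

\begin{proof}
Suppose that $H=G-u^*$ is $rK_3$-free. Then $B=\varnothing$, since for
$z\in B$ shifting an edge $zv$ to $zu^*$ would preserve $kK_3$-freeness. Put
$\mu=\lambda(H)$, $e=e(H)$ and $\Psi=\lambda^2-m$, and let $x'$ be the
restriction of $x$ to $H$. As
$A(H)x'=\lambda x'-\mathbf1\le(\lambda-1)x'$, we have $\mu\le\lambda-1$.
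Every eigenvalue $\theta$ of $H$ satisfies
$1/(\lambda-\theta)\le(\lambda+\theta)/(\lambda^2-\mu^2)$, so
\[
\lambda=\mathbf1^\top(\lambda I-A(H))^{-1}\mathbf1
\le\frac{\lambda|A|+2e}{\lambda^2-\mu^2}.
\]
Since $m=|A|+e$ and $|A|\ge\lambda$, we obtain
\begin{equation}\label{eq:cone}
\Psi\le\mu^2-e+\frac{2e}\lambda,\qquad e\le m-\lambda .
\end{equation}
If $r=1$, then $\mu^2\le e$, and \eqref{eq:cone} gives
$\delta\ge3-12/(\lambda+2)>1$, contrary to \eqref{eq:budget}.

Let $r\ge2$, and put $\tilde f(\mu)=(\mu-r+1)^2+r(r-1)$. Suppose first that
$e\ge\tilde f(\mu)$. Then $\Psi\le\mu^2-(1-2/\lambda)\tilde f(\mu)$, and this
expression increases with $\mu\ge0$. Substituting $\mu=\lambda-1$ gives
\[
\delta\ge(2r-1)\Bigl(1-\frac{2r}\lambda\Bigr)>\frac{(2r-1)k}{3r+1}
\ge\frac{rk}s,
\]
again contrary to \eqref{eq:budget}.

Thus $e<\tilde f(\mu)$. If $\mu>3r-2$, induction gives some $1\le y<r$ with
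\begin{equation}\label{eq:ind}
\mu^2-e\le\binom{n-3-y}2\frac{y-\eps'}{y+\eps'},\qquad\eps'=\mu-3r+2 .
\end{equation}
Using Stanley's bound when $\mu\le3r-2$, we get $\mu^2-e\le\binom{3r-2}2$ in
all cases. Also $\Psi=2r\lambda-r(2r+1)-\delta>2r(\lambda-k)\ge r\lambda$, so
$2e/\lambda\le2(\lambda-k)$. Now \eqref{eq:cone} gives
$2(r-1)(\lambda-k)<\binom{3r-2}2$, that is, $\lambda<\frac{13}4r-\frac12$.
Hence $r>6$ and $\Psi>4r^2>\lambda^2/3$.

By \eqref{eq:local},
\[
\Psi=\sum_{vw\in E(H)}(x_v+x_w-1)\le\sum_{vw\in E(H)}x_vx_w
\le\tfrac12\lambda\|x'\|^2,
\]
so $\|x'\|^2>2\lambda/3$. The Rayleigh quotient at $x'$ gives
$\mu\ge\lambda-\lambda/\|x'\|^2>\lambda-3$. Thus \eqref{eq:ind} applies, with
$\eps'>\eps$. We have
$\binom{n-3-y}2/\binom{n-y}2\le(1-3/\lambda)^2\le1-5/\lambda$ and
$\lambda^2-g_y(\lambda)\le\Psi+y/4$. Therefore \eqref{eq:cone} yields
\[
\Psi\le\Bigl(1-\frac5\lambda\Bigr)\Bigl(\Psi+\frac y4\Bigr)
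+\frac{2(\lambda^2-\Psi)}\lambda .
\]
So $7\Psi\le2\lambda^2+y\lambda/4<7\lambda^2/3$, a contradiction.
\end{proof}

Choose disjoint triangles $\Delta_1,\ldots,\Delta_r$ in $G-u^*$ that minimize
the sum of $d_A(v)$ over their vertices $v$ in $A$. At least two vertices of
$A$ are uncovered. The uncovered vertices of $A$ are independent, since an
edge among them would form a further triangle with $u^*$. Let $w_1,w_2$ be
two of them with the largest values of $d_A$, where $d_A(w_1)\ge d_A(w_2)$,
and put
\[
b=2r-d_A(w_2).
\]

\begin{lemma}[Degree count]\label{lem:count}
We have $b\ge0$, and at most $2r+1+\min\{b,r\}$ vertices of $G[A]$ have
degree greater than $2r-b$. If $b=0$, then each $\Delta_i$ has two vertices
in $A$ adjacent to both $w_1$ and $w_2$.
\end{lemma}

\begin{proof}
Let $\Delta_i\subseteq A$. If one of $w_1,w_2$ is adjacent to two vertices of
$\Delta_i$, then the other is not adjacent to the third, as otherwise
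$\Delta_i\cup\{u^*,w_1,w_2\}$ would contain two disjoint triangles. Hence at
most four edges join $\{w_1,w_2\}$ to $\Delta_i\cap A$, with equality only if
there are two common neighbors. The same is trivially true if
$\Delta_i\not\subseteq A$. Summing over $i$ proves the first and last claims.

Call $v\in A$ \emph{high} if $d_A(v)>d_A(w_2)$. If $\Delta_i\subseteq A$ and
$w_2$ is adjacent to two of its vertices, then the third is not high, by
minimality of the packing. So for every $i$, the number of high vertices in
$\Delta_i$ plus $d_{\Delta_i\cap A}(w_2)$ is at most four. Thus the packing
covers at most $\min\{2r+b,3r\}$ high vertices. The only other possible high
vertex is $w_1$.
\end{proof}

We first dispose of the case $b=0$.

\begin{lemma}[Split case]\label{lem:split}
If $b=0$, then $G\cong S_m$.
\end{lemma}

\begin{proof}
Write $\Delta_i=\{p_i,q_i,t_i\}$, where $p_i,q_i\in A$ are adjacent to $w_1$
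and $w_2$. Put $H=\{p_1,q_1,\ldots,p_r,q_r\}$ and $L=A\setminus H$, so that
$x(L)>k$. Either of $w_1,w_2$ can replace any $t_i$, so some $r$ disjoint
triangles of $G-u^*$ avoid any two given vertices of $L$. Hence $L$ is
independent, and $d_A\le2r$ on $L$.

Let $H_0=\{v\in H:d_A(v)\le2r\}$ and $h=|H_0|$. Apply \eqref{eq:defect} with
$C=H\setminus H_0$ and $D=2r$. A vertex $v\in L$ contributes at least
$d_{H_0}(v)+(h-d_{H_0}(v))x_v\ge hx_v$. If $h\ge1$, this gives
$\delta>hk-\binom{h+1}2\ge r$, which is false. So $H_0=\varnothing$, and
\begin{equation}\label{eq:split}
(2r-x(H))+\mathcal L+\mathcal B\le\delta<\frac k2,\qquad
\text{where }\mathcal L=\sum_{v\in L}(2r-d_A(v))x_v .
\end{equation}

We claim that every $z\in B$ has degree at most $s$. Otherwise
$2k(1-x_z)\le\mathcal B$, so $x_z>1/2$. We have
$x(A\setminus N(z))\le\lambda(1-x_z)+d_B(z)$ and
$\lambda x_z\le d_A(z)+d_B(z)$. Hence
\[
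x_z\,x(A\setminus N(z))\le d_A(z)(1-x_z)+d_B(z)\le\mathcal B,
\]
and $x(A\setminus N(z))\le2\mathcal B$. By \eqref{eq:split},
$x(H)>2\mathcal B$, so $z$ has a neighbor in $H$, say $p_i$. If $z$ lies in
the packing, choose $i$ with $z=t_i$. As
$x(L\setminus N(p_i))\le\mathcal L$ and $\mathcal L+2\mathcal B<x(L)$, the
vertices $z,p_i$ have a common neighbor $v\in L$. Replace $\Delta_i$ by the
two triangles $zp_iv$ and $u^*q_iw$, where $w\in\{w_1,w_2\}\setminus\{v\}$.
If $v=t_{i'}$ with $i'\ne i$, use the other vertex of $\{w_1,w_2\}$ in its
place in $\Delta_{i'}$. We obtain $k$ disjoint triangles, which proves the
claim.

Delete the vertices of $B$ and then those of $L$, one at a time. Each has
degree at most $s$ when deleted, and $s$ vertices remain. Consequently any
$t\ge s$ vertices of $G$ span at most $\binom s2+s(t-s)$ edges.

List the vertices as $v_1=u^*,v_2,\ldots$ by nonincreasing coordinate, and
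put $K=\{v_1,\ldots,v_s\}$. By the last bound, each initial segment contains
at least as many nonadjacent pairs meeting $K$ as edges avoiding $K$. We can
therefore replace the edges $v_iv_t$ with $s<i<t$ by distinct nonadjacent
pairs $v_{i'}v_{t'}$ with $i'\le s$ and $t'\le t$. The resulting graph $G'$
has vertex cover $K$, so it is $kK_3$-free, and
$x^\top A(G')x\ge x^\top A(G)x$. Thus $G'$ is extremal with Perron
vector $x$.

Suppose that $v_iv_t\notin E(G')$ with $i<t\le s$. Edge shifting shows that
$v_t$ has no neighbor outside $K$, so $K\setminus\{v_t\}$ is a vertex cover
of $G'$ containing $u^*$. Then \eqref{eq:top}, applied to $G'$ with $c=2r$
and with $1$ in place of $b$, gives $\delta\ge\lambda-2r$, which is false.
So $K$ is a clique in $G'$, and $G'\cong S_m$ by
Lemma~\ref{lem:target}(iii). As $G'$ has at least two full vertices, every
coordinate on $K$ exceeds $x(K)/\lambda$, and no other coordinate does. Any
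replacement would therefore have strictly increased the Rayleigh quotient.
Hence none was made, and $G=G'$.
\end{proof}

For the rest of this section assume $b\ge1$. Let $T$ be a set of $n$ vertices
spanning as many edges as possible, and write $\bar e=\bar e(T)$.

\begin{lemma}[Density reduction]\label{lem:dense}
We have $\bar e<\binom k2$. If $\bar e\ge k$, then $\eps\le r/2+1/s$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:top} with $c=3r+1$, and compare $T$ with $C\cup\{u^*\}$. If
$b\le r$, apply it also with $c=2r+1+b$. We get, respectively,
\begin{equation}\label{eq:two}
\bar e\le\binom k2+\delta-b\eps,\qquad\qquad
\delta\ge b\eps+\frac{b(2r-1-3b)}2 .
\end{equation}
Suppose that $b<r/2$. Then $r\ge3$ and
$b(2r-1-3b)-2(r-2)=(b-1)(2r-3b-4)\ge0$. Hence
$\delta\ge\eps+r-2>2\delta/r+r-2$, which forces $\delta>r$. This is false, so
$b\ge r/2$. Thus $b\eps>\delta$ and $\bar e<\binom k2$.

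If $b\le r-1$, the second inequality in \eqref{eq:two} gives
$\eps\le2k/s+r/2-1=r/2+1/s$. If $b\ge r$ and $\bar e\ge k$, the first gives
$r\eps<k(r-1)/2<r^2/2$.
\end{proof}

Next we confine the triangles to $T$, up to an exceptional set.

\begin{lemma}[Triangle confinement]\label{lem:confine}
There are $j\ge0$, a set $U\subseteq T$ of size $n-3j$, and a set $Z$ of $3j$
vertices disjoint from $U$, such that every triangle of $G-Z$ lies in $U$.
Let $a$ be the independence number of $G[U]$, and put $d=a+3j$. Then
$a\le r-j$. If $j\ge1$, the following also hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some vertex of $T$ has at least $n-d$ non-neighbors in $T$, and
$\bar e-\bar e(U)\ge j(n-d)$.
\item $k\ge5$ and $d<\frac25(n-1)$.
\item If $d\ge\frac15(n-1)$, then $2\bar e\ge dn/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U_0=T$ and $Z_0=\varnothing$. Suppose that $|U_i|=n-3i$, that
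$\bar e(U_i)<\binom{k-i}2$, and that $Z_i$ is the vertex set of $i$ disjoint
triangles avoiding $U_i$. In particular $k-i\ge2$. Stop if every triangle of
$G-Z_i$ lies in $U_i$.

Otherwise add a triangle of $G-Z_i$ not contained in $U_i$ to form $Z_{i+1}$.
Delete two vertices of $U_i$, including all those on this triangle. The
remaining $3(k-i-1)$ vertices have no triangle factor. By
Proposition~\ref{prop:tools}(c), one of them has at least $k-i-1$
non-neighbors among the others. Delete a vertex $v_{i+1}$ with the most such
non-neighbors to obtain $U_{i+1}$. Then $\bar e(U_{i+1})<\binom{k-i-1}2$.

The process stops at some $U=U_j$ and $Z=Z_j$. Put $k'=k-j$. From
$\binom a2\le\bar e(U)<\binom{k'}2$ we get $a\le k'-1$.

Let $j\ge1$. Since $v_j\notin U\cup Z$, the set $N_U(v_j)$ is independent. So
$v_j$ has at least $n-d\ge2k'$ non-neighbors in $U$. By its choice, each
$v_i$ has at least $\max\{k-i,n-d\}$ non-neighbors in $U_i$. This proves (i).
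If $j\ge k'$, these counts give
$\bar e\ge\binom k2-\binom{k'}2+\binom{k'+1}2$, a contradiction. Hence
$2j\le k-1$ and $d\le2k-2$. By (i),
\begin{equation}\label{eq:Q}
2\bar e\ge2j(n-d)+a(a-1)=d^2-d+j(6k+1-8d+9j).
\end{equation}
The right side is at least $d^2-d-(8d-6k-1)^2/36$. This is concave in $d$,
and it exceeds $k^2-k-2\ge2\bar e$ at both $d=\frac25(3k-2)$ and $d=2k-2$.
Hence $d<\frac25(n-1)$. As $d\ge4$, it follows that $k\ge5$.

For (iii), write $6k+1=2n+3$. The right side of \eqref{eq:Q} minus $dn/5$ is
linear in $n$. At $n-1=5d$ and at $n-1=5d/2$ it equals, respectively,
\[
j(2d+5+9j)-\tfrac65d\qquad\text{and}\qquad
(\tfrac d2-3j)^2+\tfrac14d^2-\tfrac65d+5j .
\]
Both values are positive.
\end{proof}

Put $O=V(G)\setminus T$ and $\omega=x(O)$, and let $m_O$ be the number of
edges meeting $O$. Since $x(A\cup\{u^*\})=\Lambda$, we have
$x(T)\ge\Lambda-\omega$. Expanding $f(\lambda)$ gives
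\begin{equation}\label{eq:mO}
m_O=\binom k2+\bar e+\eps(\lambda+k)+\delta
<\binom k2+\bar e+\eps\bigl(\Lambda+\tfrac32r\bigr).
\end{equation}
For $v\in T$, let $\bar d(v)$ be the number of other vertices of $T$ not
adjacent to $v$, and let $\mu_v$ be the sum of their coordinates. Put
$\Sigma=\sum_{v\in T}\mu_v=\sum_{v\in T}\bar d(v)x_v$. The eigenequations on
$T$, and their sum, read
\begin{gather}
\Lambda x_v+\mu_v=x(T)+x(N_O(v))\ge x(T),\label{eq:eigen}\\
\eps x(T)+\Sigma=\sum_{w\in O}d_T(w)x_w.\label{eq:sum}
\end{gather}
We use them to show that $O$ carries little Perron mass.

\begin{lemma}[Light outer layer]\label{lem:light}
Every $w\in O$ has $d_T(w)\le d$, and
\begin{equation}\label{eq:crude}
\eps+\frac{\bar e}\Lambda\le\eps+\frac{2\bar e}{\Lambda+n-d}
\le\frac{d\omega}{x(T)} .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j=0$, then $\lambda\omega\le m_O<\frac32rk<\frac16\lambda\Lambda$.
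\item If $j\ge1$, then $d<\lambda/5$, $\ n-d\ge0.78\Lambda$,
$\ \omega\le\Lambda/9$ and $m_O\le0.105\lambda\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_0=\max_{w\in O}d_T(w)\ge1$. No exchange of one vertex increases
$e(T)$, so $\bar d(v)\le n-d_0$ on $T$. If $j\ge1$, then $d_0\le d$ by
Lemma~\ref{lem:confine}(i). If $j=0$, then $d_0\le d$ because each $N_T(w)$
is independent. Multiplying \eqref{eq:eigen} by $\bar d(v)$ and summing gives
$(\Lambda+n-d_0)\Sigma\ge2\bar e\,x(T)$. With \eqref{eq:sum}, this proves
\eqref{eq:crude} with $d_0$ in place of $d$. We may pass to $d$ because
$t(\Lambda+n-t)$ increases for $t\le n$.

Summing the eigenequations on $O$ gives
\begin{equation}\label{eq:omega}
\lambda\omega\le e(T,O)+\sum_{ww'\in E(G[O])}(x_w+x_{w'}).
\end{equation}

(i) Here $d\le r$. Adjacent vertices $w,w'\in O$ have no common neighbor, so
$\lambda(x_w+x_{w'})\le2d+\omega$. If $2d+\omega>\lambda$, then
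\eqref{eq:omega} gives
\[
m_O\ge\frac{\lambda^2\omega}{2d+\omega}>\lambda(\lambda-2d)
\ge\lambda(k+\eps)\ge k^2+\eps(\lambda+k),
\]
contrary to the equality in \eqref{eq:mO}. Hence $2d+\omega\le\lambda$, and
$\lambda\omega\le m_O$. Put $\sigma=\eps+\bar e/\Lambda$. Then
$\sigma(\lambda\Lambda-m_O)\le rm_O$ by \eqref{eq:crude}, while
\eqref{eq:mO} gives
\[
\lambda\Lambda-m_O>8r^2+8r+\tfrac32r\eps
\ge\tfrac32r\bigl(\Lambda+\tfrac32r\bigr).
\]
Therefore
$m_O<\binom k2+\sigma(\Lambda+\frac32r)\le\binom k2+\frac23m_O$, which
proves (i).

(ii) Put
\[
\xi=\frac\eps{n-1},\qquad\beta=\frac{2\bar e}{n(n-1)},\qquad
\theta=\frac d{n-1}.
\]
As $\bar e\ge n-d>k$ and $k\ge5$, Lemmas~\ref{lem:dense}
and~\ref{lem:confine} give $\xi\le1/6$, $\beta<1/9$ and $\theta<2/5$. By
\eqref{eq:mO} and $2\delta<r\eps$,
\[
\lambda\Lambda-2m_O=n(n-1)-(k+\eps)(r+\eps)-2\delta-2\bar e
\ge n(n-1)\bigl(\tfrac89-\xi-\xi^2-\beta\bigr)>0 .
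\]
Define $\tau>0$ by $(1+\tau)^{-2}=1-2m_O/(\lambda\Lambda)$. Then
\begin{equation}\label{eq:tau}
\tau\le\frac{1+\xi}{\sqrt{8/9-\xi-\xi^2-\beta}}-1
\le0.061+2.37\xi+0.66\beta .
\end{equation}
For the second inequality, the middle expression is convex in each variable,
so it suffices to check the corners $(0,0)$, $(0,\frac19)$, $(\frac16,0)$,
$(\frac16,\frac19)$. Its values there are at most $0.0607$, $0.1339$, $0.4$,
$0.5276$.

By \eqref{eq:omega}, $\omega\le2m_O/\lambda<\Lambda$. Using
$x_w+x_{w'}\le1+x_wx_{w'}$ and Proposition~\ref{prop:tools}(b) with $t=n$, we
also get $\lambda\omega\le m_O+\lambda\omega^2/(2\Lambda)$. Hence
$1-\omega/\Lambda\ge(1+\tau)^{-1}$, and $\omega/x(T)\le\tau$. Since $n\ge14$,
\[
\frac n{\Lambda+n-d}\ge\frac12-\frac{\eps-d}{4n}
\ge\frac12-\frac\xi4+0.23\theta .
\]
Thus \eqref{eq:crude} gives $\theta\tau\ge0.97\xi+\beta(\frac12+0.23\theta)$.
Comparing with \eqref{eq:tau},
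\[
\Bigl(\frac{0.97}\theta-2.37\Bigr)\xi
+\Bigl(\frac1{2\theta}-0.43\Bigr)\beta\le0.061 .
\]
The first term is nonnegative. If $\theta\ge1/5$, then $\beta\ge\theta/5$ by
Lemma~\ref{lem:confine}(iii), and the second term exceeds $0.065$. So
$\theta<1/5$ and $2.48\xi+2.07\beta\le0.061$. It follows that $\xi<0.025$
and, by \eqref{eq:tau}, that $\tau<1/8$. These bounds on $\theta,\xi,\tau$
give (ii).
\end{proof}

We now compare $G$ with the second family. Choose an independent set
$Y\subseteq U$ maximizing $\gamma=x(Y)$. Put $y=|Y|\le r$,
$X=T\setminus Y$, and $\gamma_w=x(N_T(w))$ for $w\in O$. Call a nonadjacent
pair in $T$ \emph{extra} if it is not contained in $Y$. Let $\eta$ be the
number of extra pairs, and let $\Sigma'=\Sigma-(y-1)\gamma$ be the sum of
$x_v+x_{v'}$ over them.

\begin{lemma}[Second defect inequality]\label{lem:second}
Put
\[
\Phi=\sum_{w\in O}d_T(w)(\gamma-\gamma_w)
+\sum_{ww'\in E(G[O])}\bigl(\gamma-d_T(w)x_{w'}-d_T(w')x_w\bigr).
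\]
Then
\begin{gather}
\gamma\delta_y\ge\Phi+\frac{y}{y+\eps}\lambda\Sigma'-\gamma\eta,
\label{eq:second}\\
\lambda\eps x(T)\le\gamma m_O-\Phi-\lambda\Sigma',\qquad
\Sigma'\ge\frac{2x(T)-\gamma}{2\Lambda}\,\eta,\qquad
\gamma+3j\ge d\Bigl(1-\frac{2\omega}\Lambda\Bigr).\label{eq:aux}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $\lambda x_w=\gamma_w+x(N_O(w))$ in \eqref{eq:sum} gives
\begin{equation}\label{eq:Phi}
\gamma m_O-\Phi=\lambda\bigl(\eps x(T)+(y-1)\gamma+\Sigma'\bigr),
\end{equation}
and hence the first inequality in \eqref{eq:aux}. Summing \eqref{eq:eigen}
over $X$ gives $(y+\eps)x(T)\ge\Lambda\gamma-\Sigma'$. By \eqref{eq:g},
\[
m_O=(y-1)\lambda+\frac{\eps\lambda\Lambda}{y+\eps}+\delta_y+\eta .
\]
Inserting these two facts in \eqref{eq:Phi} proves \eqref{eq:second}.

Next, sum \eqref{eq:eigen} over both ends of every extra pair. Each vertex
lies in fewer than $\Lambda$ extra pairs, and each extra pair has at most one
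end in $Y$. Hence $2\Lambda\Sigma'+\gamma\eta\ge2\eta x(T)$.

Finally, sum \eqref{eq:eigen} over the $d$ vertices formed by $T\setminus U$
and a largest independent set in $U$. As $\Sigma\le d\omega$ by
\eqref{eq:sum}, we get
$\Lambda(\gamma+3j)\ge d\,x(T)-\Sigma\ge d(\Lambda-2\omega)$.
\end{proof}

\begin{lemma}[Exceptional-set exclusion]\label{lem:j}
We have $j=0$. Thus every triangle of $G$ lies in $T$.
\end{lemma}

\begin{proof}
Suppose that $j\ge1$, and use Lemma~\ref{lem:light}(ii). Put
$\gamma'=\gamma+3j$, so that $\gamma'\ge7d/9$ by \eqref{eq:aux}. Every
$w\in O$ has $x_w\le(d+\omega)/\lambda<1/3$, since $\lambda>13$. Hence
$d_T(w)x_{w'}+d_T(w')x_w\le\gamma'$ on each edge of $G[O]$. We have
$\gamma_w\le\gamma'$ for $w\in O\setminus Z$, and
$\gamma_w\le d\le\gamma'+2d/9$ for the at most $3j$ other vertices of $O$.
Therefore
\[
\Phi\ge-3jm_O-\tfrac23jd^2\ge-0.35j\lambda\Lambda .
\]
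Also $\eta\ge j(n-d)\ge0.78j\Lambda$, and $\Sigma'\ge0.788\eta$ by
\eqref{eq:aux}. In particular $\Phi+\lambda\Sigma'\ge0$, so
$\eps\le ym_O/(\lambda x(T))\le y/8$. Now \eqref{eq:second} gives
\[
\gamma\delta_y\ge-0.35j\lambda\Lambda
+\bigl(\tfrac89\cdot0.788-\tfrac15\bigr)\lambda\eta\ge0.04j\lambda\Lambda .
\]
But $\gamma\delta_y\le y^2/4<0.01\lambda^2$ by \eqref{eq:budget}, a
contradiction.
\end{proof}

It remains to identify $G$.

\begin{lemma}[Near-clique case]\label{lem:F}
We have $G\cong F_{y,m}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:light}(i), $\omega<\Lambda/6$ and $\omega<k/2$. Thus
\eqref{eq:aux} gives $\gamma\ge2d/3$ and $\Sigma'\ge2\eta/3$. Each $w\in O$
has $\gamma_w\le\gamma$, and each edge $ww'$ of $G[O]$ satisfies
\[
d_T(w)x_{w'}+d_T(w')x_w\le\frac{d(2\gamma+\omega)}\lambda
\le\gamma\,\frac{2r+3k/4}\lambda<\gamma .
\]
So every term of $\Phi$ is nonnegative, and \eqref{eq:aux} gives
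$\eps\le y/5$. Now \eqref{eq:second} yields
\begin{equation}\label{eq:final}
\gamma\delta_y\ge\Phi+\bigl(\tfrac59\lambda-\gamma\bigr)\eta\ge0 .
\end{equation}
If $y=1$, then $\delta_1\le0$ forces $\eta=e(O)=0$. So $T$ is a clique and
the vertices of $O$ are pendant. Edge shifting shows that they have the same
neighbor, and $G\cong F_{1,m}$.

Let $y\ge2$. We first sharpen the estimates. From $\delta_y\ge0$,
\eqref{eq:g} and \eqref{eq:mO},
\[
(y-1)\Bigl(\lambda-\frac y2\Bigr)+\frac{\eps\lambda\Lambda}{y+\eps}
<\binom k2+\eps\bigl(\Lambda+\tfrac32r\bigr).
\]
Since $y+\eps<2\lambda/5$, the term with $\eps$ on the left exceeds the one
on the right. As $\lambda-y/2>5r/2$, we get $5(y-1)<k$, and so $\lambda>8y$.
Then \eqref{eq:final} and $\gamma\delta_y\le y^2/4$ give $\eta\le y/12$. An
independent subset of $T$ meeting $X$ therefore has at most $\eta+1\le y/2$
vertices. In particular $d=y$.

By \eqref{eq:crude}, $\eps+\bar e/\Lambda\le y/5<\lambda/40$. So
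\eqref{eq:mO} gives $m_O<(\frac1{18}+\frac3{80})\lambda\Lambda$, and
$\omega<\Lambda/10$. The eigenequations now show that
\[
x_v\ge\frac{x(T)-y-\eta}\Lambda>\frac34\quad(v\in T),\qquad
x_w\le\frac{y+\omega}\lambda<\frac14\quad(w\in O).
\]
Every edge of $G[O]$ has an end $w$ with $d_T(w)\le y/2$; otherwise its ends
would have a common neighbor in $Y$. Its term in $\Phi$ is thus at least
$\gamma-3y/8\ge\gamma/2$. By \eqref{eq:final}, $e(O)\le y/2$.

We claim that $x_u>x_v$ for all $u\in Y$ and $v\in X$. We have
$g_y(\lambda)\le m\le g_{y-1}(\lambda)+(y-1)/4$. By \eqref{eq:g}, this gives
\[
\eps\lambda\Lambda\ge y(y-1)\bigl(\lambda-\tfrac54(y-1)\bigr)
\ge0.84\lambda y(y-1).
\]
Hence $\eps x(T)\ge\frac34y(y-1)$, and \eqref{eq:sum} yields
$\omega\ge\frac34(y-1)+\gamma-1$. Let $W=(O\setminus N(u))\cup N_O(v)$. For
$w\in W$, either $N_T(w)\subseteq Y\setminus\{u\}$ or $d_T(w)\le y/2$. In
both cases $\gamma-\gamma_w\ge1/2$. Therefore
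\[
\lambda x(W)\le e(T,W)+e(O)\le2\Phi\le y^2/2,
\]
so $x(W)\le y/16$. As $\mu_u\le\gamma-\frac34+\eta$, equation
\eqref{eq:eigen} gives
\[
\Lambda(x_u-x_v)\ge\omega-2x(W)-\mu_u
\ge\tfrac34y-1-\tfrac18y-\tfrac1{12}y>0,
\]
as claimed.

Assign each edge of $G[O]$ to an end with at most $y/2$ neighbors in $T$. For
each $w\in O$, the edges from $w$ to $T$ and the edges assigned to $w$ number
at most $y$ in total. We can thus replace its assigned edges and its edges to
$X$ by new edges from $w$ to $Y$. All triangles of the resulting graph lie in
$T$, and each replacement strictly increases the Rayleigh quotient at $x$. By
extremality, $O$ is independent and has no neighbors in $X$.

If an extra pair existed, we could replace an edge meeting $O$ by that pair,
with the same two effects. So $\eta=0$, and $G$ is an extension of
$(K_{n-y}\vee yK_1,Y)$. Lemma~\ref{lem:target}(iii) gives $G\cong F_{y,m}$.
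\end{proof}

Lemmas~\ref{lem:split} and~\ref{lem:F} together prove
Proposition~\ref{prop:main}.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$; for $k=2$, Section~3 needs no inductive hypothesis.
Let $G_0$ be $kK_3$-free with $m$ edges, no isolated vertices and
$\lambda_0=\lambda(G_0)>n-1$. Suppose that $m$ is at most the stated minimum
at $\lambda_0$. Stanley's bound gives $m>\binom n2$.

An extremal graph $G$ with $m$ edges has $\lambda\ge\lambda_0$, so
$\delta\le0$. By Proposition~\ref{prop:main}, $G$ is $S_m$ or some $F_{y,m}$.
For the corresponding function $\varphi$, Lemma~\ref{lem:target}(ii) gives
\[
m\ge\varphi(\lambda)\ge\varphi(\lambda_0)\ge m .
\]
Hence $m$ equals the minimum, $\lambda_0=\lambda$, and $G$ has no partial
vertex. In particular $G_0$ is extremal, so we may take $G=G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
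By Proposition~\ref{prop:main}, it suffices to show that $\delta\ge r\eps/2$
can hold only for the excluded pairs $(k,m)$. Assume this inequality. Then
$\delta>0$, so $s\nmid m$ and $m>f(n-1)=5k^2-5k+1$. By \eqref{eq:budget},
$\eps\le1+1/s$, and hence
\[
m\le\Bigl(2k+\frac1s\Bigr)^2+rk+\frac{rk}s .
\]
For $k\ge3$ the right side is less than $5k^2+1$. For $k=2$ it is less than
$22$, and $m\ne21$ because $s\nmid m$. So $m\le5k^2$.

Finally, suppose that $k\ge500$, and take $y=\lceil\sqrt{3k}\,\rceil$. Then
$\delta_y\le y/4$ gives
\[
\binom k2<m-\binom n2\le(y-1)\lambda+\frac{\eps\lambda\Lambda}y
<2.01(3k)^{3/2}<\binom k2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $G$ be extremal with $m\ge c^*k^2$. By \eqref{eq:budget},
$f(\lambda)>c^*k^2-k=f(n+t^*k)$, so $\eps>t^*k+1$. Put $\kappa=r+\frac12$. If
$\eps<y\le r$, then
\[
\lambda^2-g_y(\lambda)
\le\frac{(3\kappa-y)^2}2\Bigl(1-\frac1r\Bigr)\frac{y-t^*\kappa}{y+t^*\kappa}
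\le\Bigl(1-\frac1r\Bigr)\kappa^2\psi(t^*)\le(4+2t^*)r^2 .
\]
If $y\le\eps$, then $\lambda^2-g_y(\lambda)\le0$. On the other hand,
$\lambda^2-f(\lambda)=4r^2+r+2r\eps$. Hence $g_y(\lambda)>f(\lambda)+r>m$ for
all $y$. By Lemma~\ref{lem:target}(ii), $G$ is not any $F_{y,m}$, so
$G\cong S_m$ by Theorem~\ref{thm:exact}. The same lemma gives \eqref{eq:DY}
and its equality cases.

For optimality, fix $0<t<t^*$. Then $\psi(t)>4+2t$, and the maximum defining
$\psi(t)$ is attained at some $z\in(0,1)$. Put $y=\lfloor zk\rfloor$,
$\rho=n-1+tk$ and $m=\lfloor f(\rho)\rfloor$. As $k\to\infty$,
\[
m=\bigl(1+(2+t)^2+o(1)\bigr)k^2,\qquad
m-g_y(\rho)=\bigl(\psi(t)-4-2t+o(1)\bigr)k^2>\frac y4 .
\]
By Lemma~\ref{lem:target}(i), $\lambda(F_{y,m})>\rho\ge r+\sqrt{m-rk}$.
Taking $t$ close to $t^*$ completes the proof.
\end{proof}

\section{Conclusion}

Above $\binom{3k-1}2$ edges, the fixed-size spectral problem for $kK_3$ is
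governed by two families, and the split graph becomes optimal for good at
$(c^*+o(1))k^2$ edges. Theorems~\ref{thm:main} and~\ref{thm:threshold} apply
to every $k\ge2$. Theorem~\ref{thm:exact} omits finitely many pairs $(k,m)$,
for which we have not verified the condition $\delta<r\eps/2$ of
Proposition~\ref{prop:main}.

\begin{problem}[Remaining pairs]
Does the conclusion of Theorem~\ref{thm:exact} also hold when $k<500$ and
$5k^2-5k+1<m\le5k^2$?
\end{problem}

We have not addressed the question in \cite{DY} on larger cliques. Our
results suggest asking it without a size restriction.

\begin{problem}[Larger cliques]
For fixed $q\ge4$, which graphs maximize the spectral radius among
$kK_q$-free graphs with $m$ edges when $m$ is of order $k^2$?
\end{problem}

\end{document}
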